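\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZP}{\Z_{\geqslant 0}}
\newcommand{\Om}{\Omega}
\newcommand{\di}{\partial}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}
\newcommand{\lp}{(\!(}
\newcommand{\rp}{)\!)}
\newcommand{\vac}{\boldsymbol{1}}
\newcommand{\e}{\mathrm e}
\newcommand{\n}{\mathrm n}
\newcommand{\z}{\mathrm z}
\newcommand{\w}{\mathrm w}
\newcommand{\uu}{\mathrm u}
\newcommand{\vv}{\mathrm v}
\newcommand{\T}{\mathrm T}
\newcommand{\ii}{\mathrm i}
\newcommand{\cD}{\mathfrak{c}_D}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
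\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the reconstruction theorem]{A short proof of the reconstruction theorem for vertex algebras in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bakalov and Nikolov proved that, for even $D$, a chiral vertex algebra with a local, strongly integrable, positive-energy unitary action of the $D$-dimensional conformal Lie algebra extends uniquely to a conformal vertex algebra in dimension $D$.
We give a short proof of this theorem.
The fields are defined by Taylor's formula in the directions transverse to the line, which makes their covariance immediate.
Their poles are then bounded one plane at a time.
The argument also yields a necessary and sufficient parity condition for the extension to exist in any dimension $D\geqslant2$.
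\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

A quantum field can be restricted to a time-like line. For theories with global conformal invariance \cite{NT01}, this operation is purely algebraic.
Such theories are described by the vertex algebras in dimension $D$ introduced by Nikolov \cite{N05} and studied further in \cite{BN06}, whose fields $Y(a,\z)$ depend on a vector variable $\z$ and have poles only on the cone $\z^2=0$.
Confining $\z$ to a coordinate axis gives a chiral vertex algebra in the sense of Borcherds \cite{B86}, which still carries an action of the conformal Lie algebra $\cD$.
It is natural to ask which chiral vertex algebras with such an action arise in this way.
We refer to \cite{BMRW09} for the physical side of this question, and to \cite{M26} for a different notion of higher-dimensional vertex algebra, with real analytic correlation functions.

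For even $D$, an answer is given by the Reconstruction Theorem of Bakalov and Nikolov \cite[Theorem 4.1]{BN22}, stated below as Theorem \ref{TH}.
Their proof, the only complete one known to us, spreads the chiral fields $Y_1(a,x)$ over the complex sphere by rotations and expands the result in harmonic polynomials.
The series obtained could contain half-integer and arbitrarily negative powers of $\z^2$.
The former are excluded by a parity argument, and the latter by unitarity together with Schur's Lemma for the spaces of harmonic polynomials.
Conformal covariance is then checked for each family of generators in turn.

In this paper, we prove the same theorem without harmonic polynomials and without the representation theory of $\mathfrak{so}(D,\C)$.
The only results taken from the literature are the three textbook identities recalled in Sect.\ \ref{s2.2}.

Here is the idea. Write $\z=x\e_1+\uu$ with $\uu$ orthogonal to the first basis vector $\e_1$.
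Translation covariance leaves no choice but to put
\[
Y(a,\z)=Y_1(e^{\uu\cdot\T}a,x)\,,
\]
a power series in $\uu$ whose coefficients are chiral fields.
A single conjugation shows that it is covariant under all of $\cD$.
What has to be proved is that $(\z^2)^N\,Y(a,\z)b$ contains no negative powers of $x$ for large $N$.
\emph{This can be tested on planes}, because the coefficient of $x^{-k}$ is a power series in $\uu$, which vanishes if it vanishes on every real line through the origin.
On the plane $\z=x\e_1+t\e_2$, covariance forces each weight component of $Y(a,\z)b$ to be a monomial in $x+\ii t$ and $x-\ii t$.
Its exponents are integers by strong integrability and are bounded from below by unitarity.
Every other real plane through the axis is a rotation of this one.
Once the poles are bounded, locality follows from the chiral commutator formula.

Several ingredients are due to others.
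The displayed formula occurs at the end of \cite[Sect.\ 4.6]{BN22} as a consequence of the construction there, with the remark that it would give another construction if its right-hand side could be controlled directly.
The test on planes, which supplies this control, is our contribution.
Lemma \ref{l-line} is a case of \cite[Theorem 3.1]{BN22} and rests on Goddard's uniqueness argument \cite{G89}.
The chiral generators and the inequality of Lemma \ref{l-pos} are used in \cite[Sects.\ 4.4, 4.5]{BN22}, and pole bounds from unitarity go back to \cite{NT01}.
That the left and right weights fix the exponents of a field in two dimensions is standard (see e.g.\ \cite{HK07}).
Our proof of locality is a variant of \cite[Sect.\ 4.7]{BN22}.
We prove all of these statements in the form in which they are needed.

The parity of $D$ enters in one lemma only. In Appendix \ref{app}, we use this to obtain a criterion for reconstruction that is valid in odd dimensions as well.

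\subsection*{Notation}

Vector spaces are complex, brackets of operators are supercommutators, and $p_a$ is the parity of a homogeneous vector $a$.
The letters $x,y,s,t$ denote single formal variables, while $\z=(z^1,\dots,z^D)$ and $\w$ are vectors of formal variables.
We write $\z^2=\z\cdot\z$ for the Euclidean square, $\e_1,\dots,\e_D$ for the standard basis, and $\z\cdot\T=\sum_\alpha z^\alpha T_\alpha$.
The space $V\llb\z\rrb_{\z^2}$ consists of the fractions $(\z^2)^{-N}f(\z)$ with $f\in V\llb\z\rrb$ and $N\in\ZP$; the space $V\llb\z,\w\rrb_{\z^2\w^2}$ is defined likewise.

We split $\z=x\e_1+\uu$ and $\w=y\e_1+\vv$, where $\uu$ and $\vv$ have first component zero.
The polynomial $\z^2=x^2+\uu^2$ is invertible in $\C\lp x\rp\llb\uu\rrb$, so there is an embedding
\begin{equation}\label{emb}
V\llb\z\rrb_{\z^2}\subset V\lp x\rp\llb\uu\rrb\,,
\end{equation}
which commutes with partial derivatives, with multiplication by polynomials, and with setting $\uu=0$.
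An element of the right-hand side lies in $V\llb\z\rrb$ exactly when it has no negative powers of $x$.

\section{Vertex Algebras and Conformal Symmetry}\label{s2}

This section collects the definitions, following \cite{N05,BN22}, and the facts about chiral vertex algebras that will be used.

\subsection{Vertex algebras in dimension $D$}\label{s2.1}

A \textbf{vertex algebra in dimension} $D$ consists of a superspace $V$, an even vector $\vac$, commuting even operators $T_1,\dots,T_D$, and an even linear map
$V\otimes V\to V\llb\z\rrb_{\z^2}$, $a\otimes b\mapsto Y(a,\z)b$, with the following properties.

\begin{enumerate}
\item[$(a)$] \textit{Locality}: for homogeneous $a,b$ there is $N=N_{a,b}=N_{b,a}\in\ZP$ such that, for all $c$, the series
$f_{a,b,c}(\z,\w):=((\z-\w)^2)^{N}\,Y(a,\z)Y(b,\w)c$
lies in $V\llb\z,\w\rrb_{\z^2\w^2}$ and equals $(-1)^{p_ap_b}f_{b,a,c}(\w,\z)$.

\smallskip
\item[$(b)$] \textit{Translation covariance}: $[T_\alpha,Y(a,\z)]=\di_{z^\alpha}Y(a,\z)$.

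\smallskip
\item[$(c)$] \textit{Vacuum}: $T_\alpha\vac=0$, $Y(\vac,\z)a=a$, and $Y(a,\z)\vac$ is a power series with constant term $a$.
\end{enumerate}
The product in $(a)$ is formed in $V\llb\z\rrb_{\z^2}\llb\w\rrb_{\w^2}$.
The \textbf{restriction} of $Y$ is $Y_1(a,x)b=Y(a,x\e_1)b$.

\subsection{Vertex algebras in dimension $1$}\label{s2.2}

For $D=1$, the definition is that of an ordinary, or chiral, vertex algebra $(V,Y_1,\vac,T_1)$.
Write $Y_1(a,x)=\sum_{j\in\Z}a_{(j)}x^{-j-1}$.
We need the identities
\begin{gather}
\label{basic}
Y_1(a,x)\vac=e^{xT_1}a\,,\qquad Y_1(T_1a,x)=\di_xY_1(a,x)\,,\\
\label{comm}
[Y_1(a,x),Y_1(b,y)]=\sum_{j\geqslant0}Y_1(a_{(j)}b,y)\,\delta_j(x,y)
\end{gather}
(see \cite[Chapter 4]{K98}).
Here $\delta_j(x,y)=\sum_{m\in\Z}\binom{m}{j}x^{-m-1}y^{m-j}$, so that $(x-y)\delta_0=0$ and $(x-y)\delta_{j+1}=\delta_j$.

An even operator $X$ is a \textbf{derivation} of $Y_1$ if $[X,Y_1(a,x)]=Y_1(Xa,x)$ for all $a$.
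This says that each map $a\otimes b\mapsto a_{(j)}b$ intertwines $X\otimes1+1\otimes X$ with $X$.
Hence the exponential $g=e^X$ of a locally finite derivation is an \textbf{automorphism}: $gY_1(a,x)b=Y_1(ga,x)gb$.

\subsection{Conformal vertex algebras}\label{s2.3}

The \textbf{conformal Lie algebra} $\cD$ has generators $T_\alpha$, $C_\alpha$, $H$, and $\Om_{\alpha\beta}=-\Om_{\beta\alpha}$ $(1\leqslant\alpha,\beta\leqslant D)$, and brackets
\begin{equation}\label{rel}
\begin{gathered}
{}[H,\Om_{\alpha\beta}]=[T_\alpha,T_\beta]=[C_\alpha,C_\beta]=0\,,\\
[H,T_\alpha]=T_\alpha\,,\quad [H,C_\alpha]=-C_\alpha\,,\quad
[T_\alpha,C_\beta]=2\delta_{\alpha\beta}H-2\Om_{\alpha\beta}\,,\\
[\Om_{\alpha\beta},T_\gamma]=\delta_{\alpha\gamma}T_\beta-\delta_{\beta\gamma}T_\alpha\,,\quad
[\Om_{\alpha\beta},C_\gamma]=\delta_{\alpha\gamma}C_\beta-\delta_{\beta\gamma}C_\alpha\,,\\
[\Om_{\alpha\beta},\Om_{\gamma\eta}]=\delta_{\alpha\gamma}\Om_{\beta\eta}+\delta_{\beta\eta}\Om_{\alpha\gamma}
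-\delta_{\alpha\eta}\Om_{\beta\gamma}-\delta_{\beta\gamma}\Om_{\alpha\eta}\,.
\end{gathered}
\end{equation}
It always acts on superspaces by even operators.
An action on $V$ is \textbf{integrable} if each vector lies in a finite-dimensional subspace stable under all $\Om_{\alpha\beta}$.
It has \textbf{positive energy} if $H$ is diagonalizable with spectrum in $\frac12\ZP$.
It is \textbf{unitary} if $V$ has a positive-definite Hermitian form for which
\begin{equation}\label{star}
H^*=H\,,\qquad \Om_{\alpha\beta}^*=-\Om_{\alpha\beta}\,,\qquad T_\alpha^*=-C_\alpha
\end{equation}
(see Remark \ref{r-sign} for the last sign).

A \textbf{conformal vertex algebra} $(V,Y,\vac,\cD)$ is a vertex algebra in dimension $D$ with an integrable positive-energy action of $\cD$, extending that of the $T_\alpha$, such that $\cD\vac=0$ and
\begin{equation}\label{cov}
\begin{split}
[H,Y(a,\z)]&=Y(Ha,\z)+\z\cdot\di_\z Y(a,\z)\,,\\
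[\Om_{\alpha\beta},Y(a,\z)]&=Y(\Om_{\alpha\beta}a,\z)+(z^\alpha\di_{z^\beta}-z^\beta\di_{z^\alpha})Y(a,\z)\,,\\
[C_\alpha,Y(a,\z)]&=Y\Bigl(\bigl(C_\alpha-2z^\alpha H-2\sum\nolimits_\beta z^\beta\Om_{\alpha\beta}\bigr)a,\z\Bigr)\\
&\quad+(\z^2\di_{z^\alpha}-2z^\alpha\,\z\cdot\di_\z)Y(a,\z)\,.
\end{split}
\end{equation}

\section{Local Actions and the Transverse Expansion}\label{s3}

In this section, we construct the only possible extension of a chiral vertex algebra with a local action of $\cD$.
Neither integrability nor unitarity is needed yet.

\subsection{Local actions}

\begin{definition}
An action of $\cD$ on a chiral vertex algebra $(V,Y_1,\vac,T_1)$ is \textbf{local} if, for all $X\in\cD$ and $a,b\in V$, some power of $x-y$ annihilates $\bigl[[X,Y_1(a,x)],Y_1(b,y)\bigr]$.
\end{definition}

From now on, $D\geqslant2$ and $V$ is a chiral vertex algebra with a local action of $\cD$, such that $\cD\vac=0$ and $T_1\in\cD$ acts as the translation operator.
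For $X\in\cD$, put $X(\z):=e^{-\ad(\z\cdot\T)}X$. This is a polynomial in $\z$: by \eqref{rel}, we have $T_\alpha(\z)=T_\alpha$ and
\begin{equation}\label{Xz}
\begin{gathered}
H(\z)=H+\z\cdot\T\,,\qquad
\Om_{\alpha\beta}(\z)=\Om_{\alpha\beta}+z^\alpha T_\beta-z^\beta T_\alpha\,,\\
C_\alpha(\z)=C_\alpha-2z^\alpha H-2\sum\nolimits_\beta z^\beta\Om_{\alpha\beta}+\z^2\,T_\alpha-2z^\alpha\,\z\cdot\T\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{l-line}
We have $[X,Y_1(a,x)]=Y_1(X(x\e_1)a,x)$ for all $X\in\cD$.
In particular, every $T_\alpha$, and every $\Om_{\alpha\beta}$ with $\alpha,\beta\geqslant2$, is a derivation of\/ $Y_1$.
\end{lemma}

\begin{proof}
Let $\varphi(x)$ be the difference of the two sides.
It is local with respect to every $Y_1(b,y)$, and \eqref{basic} gives
$\varphi(x)\vac=Xe^{xT_1}a-e^{xT_1}X(x\e_1)a=0$.
Therefore, for homogeneous $a,b$ and large $M$,
\[
(x-y)^M\varphi(x)\,e^{yT_1}b=\pm(x-y)^M\,Y_1(b,y)\,\varphi(x)\vac=0\,.
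\]
Setting $y=0$, we get $\varphi(x)b=0$.
The generators in the last claim commute with $T_1$, so $X(x\e_1)=X$ for them.
\end{proof}

\subsection{The transverse expansion}

For $\z=x\e_1+\uu$, define
\begin{equation}\label{defY}
Y(a,\z):=Y_1(e^{\uu\cdot\T}a,x)=e^{\uu\cdot\T}\,Y_1(a,x)\,e^{-\uu\cdot\T}\,.
\end{equation}
The two expressions agree because the $T_\alpha$ are derivations, and the first one shows that $Y(a,\z)b\in V\lp x\rp\llb\uu\rrb$.

\begin{proposition}\label{p-cov}
The map $Y$ restricts to $Y_1$ and satisfies
\begin{equation}\label{covY}
Y(T_\alpha a,\z)=\di_{z^\alpha}Y(a,\z)\,,\qquad
[X,Y(a,\z)]=Y(X(\z)a,\z)\quad(X\in\cD)\,.
\end{equation}
It obeys the translation and vacuum axioms and the relations \eqref{cov}.
Any structure of a vertex algebra in dimension $D$ on $V$, with translation operators $T_1,\dots,T_D$ and restriction $Y_1$, is given by $Y$ under the embedding \eqref{emb}.
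\end{proposition}

\begin{proof}
The restriction is clear.
The first equation in \eqref{covY} follows from \eqref{basic} for $\alpha=1$ and from \eqref{defY} for $\alpha\geqslant2$.
For the second, we apply Lemma \ref{l-line} to the coefficients of $X(\uu)\in\cD[\uu]$:
\[
[X,Y(a,\z)]=e^{\uu\cdot\T}\,[X(\uu),Y_1(a,x)]\,e^{-\uu\cdot\T}
=e^{\uu\cdot\T}\,Y_1(X(\z)a,x)\,e^{-\uu\cdot\T}\,.
\]
Inserting $T_\alpha(\z)=T_\alpha$ and \eqref{Xz} in \eqref{covY} gives translation covariance and \eqref{cov}.
The vacuum axiom holds since $Y(\vac,\z)=Y_1(\vac,x)$ and $Y(a,\z)\vac=e^{\z\cdot\T}a$.

If $Y'$ is a structure as in the last claim, then $\di_{z^\alpha}Y'(a,\z)=[T_\alpha,Y'(a,\z)]$.
Taylor's formula in $\uu$ thus gives $Y'(a,\z)=e^{\ad(\uu\cdot\T)}Y_1(a,x)=Y(a,\z)$.
\end{proof}

\section{The Reconstruction Theorem}\label{s4}

We now state the theorem and establish the two properties of $Y$ that are still missing.

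\subsection{Statement of the theorem}

\begin{definition}\label{d-strong}
For even $D$, an integrable action of $\cD$ is \textbf{strongly integrable} if $H$ is diagonalizable and all eigenvalues of
\[
H+\ii(\Om_{12}+\Om_{34}+\dots+\Om_{D-1,D})
\]
are even integers.
\end{definition}

This is the sum over the Cartan basis of \cite[Definition 4.1]{BN22}.

\begin{theorem}[Bakalov--Nikolov]\label{TH}
Suppose that $D\geqslant2$ is even, and that $\cD$ acts on a chiral vertex algebra $(V,Y_1,\vac,T_1)$, with $\cD\vac=0$ and with $T_1\in\cD$ acting as the translation operator.
If the action is local, strongly integrable, unitary and of positive energy, then there is exactly one conformal vertex algebra $(V,Y,\vac,\cD)$ in dimension $D$ whose restriction is $Y_1$.
\end{theorem}

By Proposition \ref{p-cov}, we only have to show that the series \eqref{defY} satisfy $Y(a,\z)b\in V\llb\z\rrb_{\z^2}$ and the locality axiom.
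We draw one consequence each from unitarity and strong integrability in Sect.\ \ref{s4.2}, and use them to compute $Y$ on a plane in Sect.\ \ref{s4.3}.
The poles are bounded in Sect.\ \ref{s4.4}, and locality is proved in Sect.\ \ref{s4.5}.

\subsection{Chiral weights and parity}\label{s4.2}

Call a subspace of $V$ \textbf{admissible} if it is finite dimensional and stable under $H$ and all $\Om_{\alpha\beta}$.
Any finite set of vectors lies in an admissible subspace: split them into eigenvectors of $H$, which commutes with the $\Om_{\alpha\beta}$, and apply integrability.
Hence the commuting Hermitian operators $H,\ii\Om_{12},\ii\Om_{34},\dots$ are simultaneously diagonalizable, with real eigenvalues.
Put
\[
L_{-1}^\pm=\tfrac12(T_1\mp\ii T_2)\,,\qquad
L_0^\pm=\tfrac12(H\mp\ii\Om_{12})\,,\qquad
L_1^\pm=-\tfrac12(C_1\pm\ii C_2)\,.
\]
By \eqref{rel} and \eqref{star},
\[
[L_m^\pm,L_n^\pm]=(m-n)L_{m+n}^\pm\,,\qquad [L_m^+,L_n^-]=0\,,\qquad (L_{-1}^\pm)^*=L_1^\pm\,.
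\]
We write $V=\bigoplus V_{\Delta^+,\Delta^-}$ for the decomposition into joint eigenspaces of $L_0^+$ and $L_0^-$.

\begin{lemma}\label{l-pos}
The eigenvalues of $L_0^+$ and $L_0^-$ are non-negative.
\end{lemma}

\begin{proof}
Fix a sign, and let $L_0^\pm a=\Delta a$ with $a\neq0$.
Since $L_1^\pm$ lowers the energy by $1$, the sequence $(L_1^\pm)^ka$, $k\geqslant0$, has a last non-zero term $b=(L_1^\pm)^ka$. Then
\[
0\leqslant\|L_{-1}^\pm b\|^2=\langle b\,|\,[L_1^\pm,L_{-1}^\pm]b\rangle=2(\Delta-k)\|b\|^2\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{l-par}
The operator $\sigma:=e^{2\pi\ii L_0^-}=e^{\pi\ii(H+\ii\Om_{12})}$ is an automorphism of\/ $Y_1$.
\end{lemma}

\begin{proof}
Let $\Theta=\ii(\Om_{34}+\dots+\Om_{D-1,D})$, with $\Theta=0$ if $D=2$.
Strong integrability says that $\sigma=e^{-\pi\ii\Theta}$, and $\Theta$ is a locally finite derivation by Lemma \ref{l-line}.
\end{proof}

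\subsection{The fields on a plane}\label{s4.3}

Consider the plane $\z=x\e_1+t\e_2$, and put $z^\pm=x\pm\ii t$ and $\di_\pm=\frac12(\di_x\mp\ii\di_t)$.
Then $\di_\pm z^\pm=1$, $\di_\pm z^\mp=0$, and $z^\pm$ are invertible in $\C\lp x\rp\llb t\rrb$.

\begin{lemma}\label{l-plane}
Let $a\in V_{\Delta_a^+,\Delta_a^-}$ and $b\in V_{\Delta_b^+,\Delta_b^-}$.
Let $f(x,t)$ be the projection of\/ $Y_1(e^{tT_2}a,x)b$ to $V_{\Delta^+,\Delta^-}$, and put $n^\pm=\Delta^\pm-\Delta_a^\pm-\Delta_b^\pm$.
If $f\neq0$, then $n^\pm\in\Z$ and
\[
f(x,t)=(z^+)^{n^+}(z^-)^{n^-}c\qquad\text{for some}\quad c\in V\,.
\]
\end{lemma}

\begin{proof}
On the plane, \eqref{Xz} gives $L_0^\pm(\z)=L_0^\pm+z^\pm L_{-1}^\pm$, so \eqref{covY} becomes
\[
[L_0^\pm,Y(a,\z)]=Y(L_0^\pm a,\z)+z^\pm\di_\pm Y(a,\z)\,.
\]
Applying this to $b$ and projecting, we find
\begin{equation}\label{ode}
z^\pm\di_\pm f=n^\pm f\,.
\end{equation}
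The sum of these two equations is $(x\di_x+t\di_t)f=(n^++n^-)f$.
As $f$ is a non-zero series in integer powers of $x$ and $t$, it follows that $n^++n^-\in\Z$.

Next, $\sigma$ commutes with $T_2=\ii(L_{-1}^+-L_{-1}^-)$, because $L_{-1}^\pm$ shift the eigenvalues of $L_0^-$ by integers.
By Lemma \ref{l-par}, then,
$\sigma Y_1(e^{tT_2}a,x)b=Y_1(e^{tT_2}\sigma a,x)\sigma b$.
Projecting gives $e^{2\pi\ii n^-}f=f$.
Thus $n^-$, and hence $n^+$, is an integer.

Finally, by \eqref{ode}, the series $(z^+)^{-n^+}(z^-)^{-n^-}f\in V\lp x\rp\llb t\rrb$ is annihilated by $\di_+$ and $\di_-$, so it is constant.
\end{proof}

\subsection{Pole bounds}\label{s4.4}

\begin{proposition}\label{p-pole}
Let $W\subset V$ be admissible, and let $N\in\ZP$ be at least twice as large as every eigenvalue of $L_0^+$ and $L_0^-$ on $W$. Then
\[
(\z^2)^N\,Y(a,\z)b\in V\llb\z\rrb\qquad\text{for all}\quad a,b\in W\,.
\]
\end{proposition}

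\begin{proof}
We first claim that
\begin{equation}\label{plane}
(x^2+t^2)^N\,Y_1(e^{tT_2}a,x)b\in V\llb x,t\rrb\qquad\text{for all}\quad a,b\in W\,.
\end{equation}
We may take $a$ and $b$ to be joint eigenvectors of $L_0^\pm$.
In the notation of Lemma \ref{l-plane}, every non-zero projection $f$ has $n^\pm\geqslant-\Delta_a^\pm-\Delta_b^\pm\geqslant-N$, by Lemma \ref{l-pos}.
Since $x^2+t^2=z^+z^-$, each $(x^2+t^2)^Nf$ is a polynomial, and \eqref{plane} follows.
This is all that is needed when $D=2$.

Let $D>2$, and let $\n\in\R^D$ be a unit vector orthogonal to $\e_1$.
Some rotation in a plane orthogonal to $\e_1$ takes $\e_2$ to $\n$.
In other words, $e^{\ad R}T_2=\n\cdot\T$ for a linear combination $R$ of the $\Om_{\alpha\beta}$ with $\alpha,\beta\geqslant2$.
By integrability and Lemma \ref{l-line}, $g=e^R$ is an automorphism of $Y_1$.
It preserves $W$ and satisfies $gT_2g^{-1}=\n\cdot\T$. Therefore
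\[
Y(a,x\e_1+t\n)b=Y_1(e^{t\,\n\cdot\T}a,x)b=g\,Y_1(e^{tT_2}g^{-1}a,x)\,g^{-1}b\,.
\]
By \eqref{plane}, the product of this series with $(x^2+t^2)^N$ has no negative powers of $x$.

Now fix $k>0$, and write the coefficient of $x^{-k}$ in $(\z^2)^NY(a,\z)b$ as $\sum_{m\geqslant0}q_m(\uu)$, with $q_m$ a homogeneous polynomial of degree $m$.
We have just shown that $\sum_mq_m(\n)t^m=0$ for every real unit vector $\n\perp\e_1$.
Thus each $q_m$ vanishes on $\R^{D-1}$, and so is zero.
\end{proof}

In view of \eqref{emb}, we now have $Y(a,\z)b\in V\llb\z\rrb_{\z^2}$ for all $a,b\in V$.

\subsection{Locality}\label{s4.5}

\begin{proposition}\label{p-loc}
The map $Y$ satisfies the locality axiom.
\end{proposition}

\begin{proof}
Let $a,b$ be homogeneous. Choose an admissible subspace containing both, and let $N=N_{a,b}=N_{b,a}$ be given by Proposition \ref{p-pole}.
Define a linear map on $V\lp s\rp$ by
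\[
\Phi\Bigl(\sum_{j}c_j\,s^{-j-1}\Bigr)=\sum_{j\geqslant0}Y_1(c_j,y)\,\delta_j(x,y)\,.
\]
It vanishes on $V\llb s\rrb$ and satisfies $\Phi(sf)=(x-y)\Phi(f)$, and \eqref{comm} reads $[Y_1(a,x),Y_1(b,y)]=\Phi(Y_1(a,s)b)$.
Applying $\Phi$ coefficientwise in $\uu$, we get from Proposition \ref{p-pole} that
\[
\bigl((x-y)^2+\uu^2\bigr)^N\,[Y_1(e^{\uu\cdot\T}a,x),Y_1(b,y)]
=\Phi\bigl((s^2+\uu^2)^N\,Y_1(e^{\uu\cdot\T}a,s)b\bigr)=0\,.
\]
Replace $\uu$ by $\uu-\vv$ and conjugate by $e^{\vv\cdot\T}$. By \eqref{defY}, the result is
\begin{equation}\label{loc}
((\z-\w)^2)^N\,[Y(a,\z),Y(b,\w)]=0
\quad\text{in}\quad(\End V)\llb x^{\pm1},y^{\pm1}\rrb\llb\uu,\vv\rrb\,.
\end{equation}

Given $c\in V$, choose $M$ such that $(\z^2)^MY(a,\z)c$ and $(\w^2)^MY(b,\w)c$ are power series. Then
\begin{align*}
F&:=(\z^2\w^2)^Mf_{a,b,c}(\z,\w)\in V\llb\z\rrb_{\z^2}\llb\w\rrb\,,\\
G&:=(\z^2\w^2)^Mf_{b,a,c}(\w,\z)\in V\llb\w\rrb_{\w^2}\llb\z\rrb\,.
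\end{align*}
By \eqref{emb}, both spaces embed in $V\llb x^{\pm1},y^{\pm1}\rrb\llb\uu,\vv\rrb$, where \eqref{loc} gives $F=(-1)^{p_ap_b}G$.
But $F$ has no negative powers of $y$, and $G$ has no negative powers of $x$.
Hence both lie in $V\llb\z,\w\rrb$, and division by $(\z^2\w^2)^M$ yields the axiom.
\end{proof}

Propositions \ref{p-cov}, \ref{p-pole} and \ref{p-loc} together prove Theorem \ref{TH}.

\begin{remark}\label{r-sign}
In \cite[Sect.\ 2.4]{BN22}, the conjugation is printed as $T_\alpha^*=C_\alpha$.
With the brackets \eqref{rel}, the sign has to be as in \eqref{star} for non-trivial examples to exist.
Indeed, $T_1^*=C_1$ would give $\|T_1a\|^2=\|C_1a\|^2-2\Delta\|a\|^2$ whenever $Ha=\Delta a$.
If $T_1$ vanishes in energy $\Delta-1$, then $C_1a=0$, and hence $T_1a=0$ and $Ha=0$.
By induction on $\Delta$ we get $H=0$, and then all of $\cD$ acts as zero by \eqref{rel}.
In that case Lemmas \ref{l-pos} and \ref{l-par} are trivial, and unitarity is not used after them.
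Our proof therefore covers both readings.
\end{remark}

\appendix

\section{Reconstruction in Arbitrary Dimension}\label{app}

The evenness of $D$ and strong integrability were used only to prove Lemma \ref{l-par}.
The conclusion of that lemma makes sense for every $D\geqslant2$, and it is exactly what reconstruction requires.

\begin{corollary}
Let $D\geqslant2$ be arbitrary, and keep the other assumptions of Theorem \ref{TH}, with ``integrable'' in place of ``strongly integrable.''
Then $Y_1$ is the restriction of a conformal vertex algebra $(V,Y,\vac,\cD)$ in dimension $D$ if and only if $\sigma=e^{\pi\ii(H+\ii\Om_{12})}$ is an automorphism of\/ $Y_1$.
The extension is unique when it exists.
\end{corollary}

\begin{proof}
Sufficiency and uniqueness have been proved above.
Conversely, an extension must be given by \eqref{defY}, by Proposition \ref{p-cov}.
Let $f\neq0$ be as in Lemma \ref{l-plane}; it satisfies \eqref{ode}, whose derivation did not involve $\sigma$.
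For large $N$, the series $(z^+z^-)^Nf$ is a non-zero element of $V\llb x,t\rrb=V\llb z^+,z^-\rrb$.
It is an eigenvector of $z^-\di_-$ with eigenvalue $n^-+N$, so $n^-\in\Z$.
Since this holds for every non-zero projection $f$, setting $t=0$ gives $\sigma Y_1(a,x)b=Y_1(\sigma a,x)\sigma b$.
\end{proof}

\begin{remark}
In the corollary, unitarity can be replaced by its only consequence that we have used: $L_0^+$ and $L_0^-$ are diagonalizable with non-negative eigenvalues.
\end{remark}

\end{document}
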